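# Fluxon threshold currents on a finite-size dipole impurity: optimal length and polarity reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold current for fluxon transmission through a finite-size dipole impurity in a long Josephson junction is studied analytically. In the collective-coordinate model we prove, for every size and damping, that the threshold grows with the impurity length and that the repulsive polarity never has the lower threshold. Explicit weak-damping formulas are obtained for arbitrary size. The length that maximizes the difference of the thresholds grows logarithmically as the damping decreases. For a weak dipole in the full sine-Gordon equation we prove that the order of the thresholds reverses at a damping proportional to the square root of the dipole current. Above this damping the threshold coincides exactly with the static critical current, which is larger for the attractive polarity.

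*Keywords:* Josephson junctions, fluxon, dipole impurity, threshold current, sine-Gordon equation

## 1. Introduction

Fluxons in long Josephson junctions (LJJs) are sensitive probes of local currents [1, 2]. A flux qubit coupled to the junction acts as a current dipole whose polarity records the qubit state [3–5], and a trapped Abrikosov vortex acts in a similar way [6]. Readout schemes based on fluxon transmission or delay are still being developed [7, 8]. If the bias lies between the threshold currents of the two polarities, only one qubit state lets the fluxon through.

Threshold currents are usually computed from the McLaughlin–Scott (MS) equations [9] by the energy balance method of Kivshar, Malomed and Nepomnyashchy [10]. Starodub and Zolotaryuk [11] obtained weak-damping formulas for the point dipole in this way. For the finite-size dipole they integrated the MS equations numerically. They observed that both thresholds grow with the impurity length and saturate, that the repulsive polarity always has the higher threshold, and that the difference is largest at an intermediate length. Later work treated discrete lines [12] and the delay on extended dipoles [13]. Reduced and field dynamics have been compared numerically for another type of inhomogeneity [14].

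Another line of work concerns static fluxons in the field equation itself [15–17]. For a point dipole of moment $\mu$ the critical currents are known exactly [15, 16]:

$$\gamma_c^\pm=\frac{\sin(|\mu|/2)}{\pi\pm|\mu|/2}.$$

The upper sign refers to the repulsive polarity, so this order is opposite to that of the thresholds in [11].

The aim of this paper is to derive the size dependence of the thresholds and to determine which order a moving fluxon obeys in the full equation.

Section 2 introduces the model, and Section 3 gives the reduced equation and a comparison rule for it. The thresholds and the optimal length are found in Section 4. Section 5 treats the full sine-Gordon (SG) equation. Conclusions follow in Section 6, and the longer calculations are collected in the Appendices.

## 2. The model

The Josephson phase obeys the dimensionless equation

$$\phi_{tt}-\phi_{xx}+\sin\phi=-\alpha\phi_t-\gamma+f(x),\tag{1}$$

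where $\alpha>0$ is the damping and $\gamma>0$ is the bias. The sign of the bias is chosen so that it pushes the kink $K_X(x)=4\arctan e^{x-X}$ to the right. The vacuum value of the phase is $\phi_0=-\arcsin\gamma$.

The impurity is that of Ref. [11]. It has two poles of width $l>0$, separated by a gap $\rho\ge0$:

$$f=\sigma If_1,\qquad f_1(x)=\frac1l\left[\mathbf 1_{|x+d|<l/2}-\mathbf 1_{|x-d|<l/2}\right],\qquad D=2d=\rho+l.\tag{2}$$

Here $I$ is the current through each pole, equal to $|\mu|/l$ in the notation of [11]. The polarity $\sigma=+1$ is repulsive and $\sigma=-1$ is attractive. The length $D$ is always varied at fixed $I$ and $l$. We use the scaled quantities

$$\epsilon=\frac{\sqrt I}{2},\qquad \tau=\epsilon t,\qquad a=\frac\alpha\epsilon,\qquad b=\frac{\pi\gamma}{I},\qquad v=\frac ba.\tag{3}$$

The letters $C$ and $c$ denote positive constants.

## 3. Approximate equation of motion

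The field momentum $P=-\int\phi_t\phi_x\,dx$ satisfies the exact balance

$$\dot P+\alpha P=2\pi\gamma-\int f\phi_x\,dx.\tag{4}$$

Substituting the kink gives the non-relativistic MS equation

$$X_{\tau\tau}+aX_\tau=g(X)\equiv b+\sigma F(X),\qquad F=-W',\tag{5}$$

where

$$W(X)=\int_{X-d}^{X+d}S\,dy,\qquad S(y)=\frac1l\int_{y-l/2}^{y+l/2}\operatorname{sech}x\,dx=\frac2l\arctan\frac{\sinh(l/2)}{\cosh y}.\tag{6}$$

Explicitly, with $Q=\cosh^2d+\sinh^2(l/2)$,

$$F(x)=S(x-d)-S(x+d)=\frac2l\arctan\frac{2\sinh(l/2)\sinh d\,\sinh x}{\sinh^2x+Q}.\tag{7}$$

This odd function has a single maximum,

$$b_c=\frac2l\arctan\frac{\sinh(l/2)\sinh d}{\sqrt Q},\qquad\text{attained at } x_c=\operatorname{arcsinh}\sqrt Q>d.\tag{8}$$

The value $b_c$ increases strictly with $D$.

For $0<b<b_c$ the equation $F=b$ has roots $0<x_1<x_2$ with $\sinh x_1\sinh x_2=Q$. The force $g$ is negative on one interval. Its right end is a saddle $X_s$, equal to $-x_1$ for $\sigma=1$ and to $x_2$ for $\sigma=-1$. At $b=b_c$ the interval shrinks to the point $X_c=-\sigma x_c$.

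The *incoming orbit* $X_\tau=p(X)$ is defined by $p(-\infty)=v$. In the variables $(e^X,p)$ it is the unstable manifold of the saddle $(0,v)$, so it is unique and depends continuously on the parameters. Along it

$$\frac{p^2}{2}=\frac{v^2}{2}-\sigma W(X)-a\int_{-\infty}^X(p-v)\,dX.\tag{9}$$

We have $\sigma(p-v)\le0$ for $X\le0$, since a deviation of the other sign would grow towards $X=-\infty$.

The fluxon *passes* if $p>0$ everywhere. Otherwise it *stops* at the first zero of $p$, where $g\le0$, and it lacks the energy ever to go further.

**Comparison rule.** Consider two incoming orbits with $a_2\ge a_1$ and $v_2\le v_1$, and points $X_1,X_2$ such that

$$\Delta(s)=\int_0^s[g_1(X_1-r)-g_2(X_2-r)]\,dr\ge0\quad\text{for all }s>0.\tag{10}$$

1. If the orbits reach $X_1$ and $X_2$, then $p_2(X_2)\le p_1(X_1)$. In particular, if the first stops at $X_1$, the second stops at or before $X_2$.
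2. Suppose the first stops at $X_1$, and also $a_1=a_2=a$, $g_1(X_1)=g_2(X_2)=0$ and $g_2'(X_2)>g_1'(X_1)\ge0$. Then the second stops strictly before $X_2$.

To prove this, put $y(s)=[p_2^2(X_2-s)-p_1^2(X_1-s)]/2$. Then $y(\infty)\le0$ and

$$y(s)=y(0)+\Delta(s)+\int_0^s[a_2p_2(X_2-r)-a_1p_1(X_1-r)]\,dr.\tag{11}$$

The integrand is positive while $y>0$. Thus $y(0)>0$ would give $y\ge y(0)$ for all $s$, a contradiction.

For the second part suppose that $y(0)=0$. An orbit entering a saddle has $p_i/s\to a/2+(a^2/4+g_i')^{1/2}$. The case $g_1'=0$ occurs only at $b=b_c$, where $g_1\ge0$ and hence $p_1\le as$. So $y>0$ for small $s$. The integral in (11) is then positive and increasing, which again contradicts $y(\infty)\le0$.

## 4. Threshold current

By the comparison rule there is a single threshold $b_\sigma\le b_c$ above which the fluxon passes. It is non-decreasing in $a$. It is continuous in $D$, because changing $F$ shifts it by at most the sup norm of the change. We write $\gamma^\pm_{thr}=Ib_\pm/\pi$ and $v_\pm=b_\pm/a$. The estimates below give $b_\pm>0$ for small $a$, and hence for all $a$.

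Passing survives small changes of $b$. So does a stop to the left of $X_s$, because just before such a stop the kinetic energy is strictly less than the remaining barrier. Therefore *at $b=b_\sigma$ the fluxon stops exactly at $X_s$*, or at $X_c$ if $b_\sigma=b_c$.

### 4.1. Positive polarity

Let $W_0=W(0)$. If the fluxon stops, Eq. (9) gives $v^2\le2W_0$. The same equation gives $0\le v-p\le2W/v$ for $X\le0$. Since $\int W\,dX=\pi D$, a passing fluxon has $p(0)>0$ only if

$$v(2W_0-v^2)<2\pi aD.$$

This fails at $v=\sqrt{2W_0}-4\pi aD/(3W_0)$ whenever that value exceeds $\sqrt{2W_0}/2$. Hence, uniformly in $D\ge l$,

$$0\le\sqrt{2W_0}-v_+\le CaD.\tag{12}$$

Now fix $D$ and let $a\to0$. Then $X_s=O(a)$, so $W(X_s)=W_0+O(a^2)$. Also $p\to\sqrt{2(W_0-W)}$. Dominated convergence in Eq. (9) at $X=X_s$ yields

$$\gamma^+_{thr}=\frac{2\alpha}{\pi}\left[\sqrt{2IW_0}-2\alpha B+o(\alpha)\right],\qquad B=\int_{-\infty}^0\left(1-\sqrt{1-W/W_0}\right)dX.\tag{13}$$

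For the point dipole $IW=|\mu|\operatorname{sech}X$ and $B=2\ln[(1+\sqrt2)/\sqrt2]$, which recovers the result of [11].

### 4.2. Negative polarity

Let $A=\int_{-\infty}^\infty\sqrt{2W}\,dX$ and $\bar v=\sqrt{2aA}$. For $X>0$ the velocity can cross $v$ only downwards. Equation (9) therefore gives $p^2\le v^2+2W$ everywhere, and so $\int_{-\infty}^X(p-v)\,dX\le A$. It follows that a stop requires $v\le\bar v$, and that $p\ge\sqrt{2W}-\bar v$.

Suppose the fluxon passes with $v\le\bar v$, and take $a\le1/2$ and $X_0=d+2\ln(1/a)$. Since $W\le Ce^{d-|X|}$, Eq. (9) at $X_0$ gives

$$0<v^2/2+Ca^2-a(A-4X_0\bar v).$$

Thus, uniformly in $D\ge l$,

$$0\le\sqrt{2aA}-v_-\le Ca\,[D+\ln(1/a)].\tag{14}$$

The next term at fixed $D$ is calculated in Appendix A:

$$\gamma^-_{thr}=\frac4\pi A^{1/2}I^{1/4}\alpha^{3/2}-\frac{10}{\pi}\alpha^2\ln\frac{\sqrt I}{\alpha}+O(\alpha^2).\tag{15}$$

For the point dipole the first term agrees with [11]. The coefficient of the logarithm is independent of the size and equals $10/\pi$, which corrects the value $12/\pi$ in [11, 12].

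### 4.3. Threshold current for arbitrary damping and size

*Order of the thresholds.* Take $b=b_-$. Apply the comparison rule with the attractive dipole first ($X_1=x_2$) and the repulsive one second ($X_2=-x_1$). Write $x_{1,2}=\bar x\mp\omega_0$ and $\omega=\omega_0-r$. The integrand in (10) is then $F(\bar x-\omega)-F(\bar x+\omega)$.

By Eq. (7), $F$ is an increasing function of $u/(u^2+Q)$ with $u=\sinh x$. For $u_\mp=\sinh(\bar x\mp\omega)$,

$$\frac{u_-}{u_-^2+Q}-\frac{u_+}{u_+^2+Q}=\frac{(u_+-u_-)(\sinh^2\omega_0-\sinh^2\omega)}{(u_-^2+Q)(u_+^2+Q)}.$$

The integrand is thus odd in $\omega$ and has the sign of $\omega(\omega_0^2-\omega^2)$. As $r$ grows, a positive lobe comes first, an equal negative lobe follows, and the rest is positive. This proves (10).

If $b_-<b_c$, the zero at $\omega=\omega_0$ is simple, so $F'(x_1)>-F'(x_2)$ and the strict rule applies. Defining $a_\sigma=\inf\{a:b_\sigma=b_c\}$, we obtain $a_+\le a_-$ and

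$$b_-<b_+\ \text{ for }a<a_-,\qquad b_-=b_+=b_c\ \text{ for }a>a_-.\tag{16}$$

The values $a_\pm$ are the analogues of the damping at which hysteresis disappears in a point junction [18]. If $a^2>4\max|F'|$, the orbit with $b=b_c$ cannot cross the line $p=a(X_c-X)/2$. Since $|S'|\le1/2$ and $|S''|\le1$, we have $|F'|\le\min(1,D)$. Together with $v_+\le\sqrt{2W_0}$ this gives

$$b_c/\sqrt{2W_0}\le a_+\le a_-\le2\sqrt{\min(1,D)}.\tag{17}$$

*Growth with the length, $\sigma=1$.* With $Y=X+d$ the force is $g=b-S(Y)+S(Y-D)$. At threshold the fluxon stops at some $Y_e<d$. Increasing $D$ lowers $g$ strictly for $Y\le Y_e$. The new orbit therefore stops to the left of its saddle, and $b_+$ increases strictly.

*Growth with the length, $\sigma=-1$.* With $Y=X-d$ the force is $g=b-S(Y)+S(Y+D)$, which is not monotonic in $D$. We use the odd function

$$T(y)=-S'(y)=\frac{2\sinh(l/2)\sinh y}{l\cosh(y+l/2)\cosh(y-l/2)}.$$

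Its logarithm is strictly concave for $y>0$, so $T(Y+D)/T(Y)$ decreases strictly for $Y>0$.

Fix $b=b_-(D_1)$ and let $D>D_1$. The saddle lies at $Y_s(D)>0$. Put $\theta=T(Y_s+D)/T(Y_s)\in(0,1)$. Then $dY_s/dD=\theta/(1-\theta)$ and

$$\frac{d}{dD}\int_{Y_s-s}^{Y_s}g\,dY=\frac{h(Y_s)-h(Y_s-s)}{1-\theta},\qquad h(Y)=S(Y+D)-\theta S(Y).$$

The derivative $h'=\theta T(Y)-T(Y+D)$ is positive for $Y>Y_s$, so $h(Y_s)<h(\infty)=0$. It is negative for $-D\le Y<Y_s$. For $Y<-D$ we have $h>0$. Hence $h(Y_s-s)>h(Y_s)$ for all $s>0$, and integration over $D$ gives (10).

Moreover, $dg'(Y_s)/dD=h''(Y_s)/(1-\theta)$, which is positive by the strict concavity of $\ln T$. The strict rule applies, and $b_-$ increases strictly.

*Saturation.* Let $b_\infty$ be the threshold of the single pole, $g=b-S(Y)$, and let $Y_e$ be its stopping point. The second pole adds a positive force. For large $D$ the mean of this force over any interval $[Y_e-s,Y_e]$ is at most $C/D$. Two applications of the comparison rule complete the picture:

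$$b_\pm\text{ increase strictly with }D,\qquad 0\le b_\infty-b_\pm\le C/D.\tag{18}$$

### 4.4. Optimal length

We now maximize $b_+-b_-$ over $D$ as $a\to0$. Let $\chi=(2/l)\sinh(l/2)$, so that $S\sim2\chi e^{-|y|}$. For $D\to\infty$,

$$W_0=\pi-4\chi e^{-D/2}(1+o(1)),\qquad A=\sqrt{2\pi}\,(D+A_0+o(1)).$$

The constant $A_0$ exists by dominated convergence in the variable $X-d$. Define $\Lambda$, $D_0$ and $\nu$ by

$$\Lambda=\ln\frac{4\chi^2}{\pi\sqrt{2\pi}\,a},\qquad D_0-\ln D_0=\Lambda\ \ (D_0>1),\qquad \nu^2=\frac{2\sqrt{2\pi}\,a}{D_0}.$$

We minimize $\Phi=\sqrt{2\pi}-v_++v_-$ over $D=D_0+r$. For $r\le3$ the errors in (12) and (14) are $O(a\Lambda)=o(\nu)$. There are three ranges to consider.

- For bounded $r$ we get $\Phi/\nu=D_0+A_0/2+e^{-r/2}+r/2+o(1)$, and $e^{-r/2}+r/2$ has its only minimum at $r=0$.
- For $r\ge3$, Eq. (18) gives $\Phi\ge v_-(D_0+3)$, which exceeds $\Phi(D_0)$.
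- For $r<0$ we have $\Phi/\nu\ge D_0+ce^{|r|/2}-|r|-C$, which excludes large $|r|$.

Thus a maximum of $b_+-b_-$ exists, and every maximizing length satisfies

$$D_{opt}=\Lambda+\ln\Lambda+o(1).\tag{19}$$

The largest readout window is

$$\max_D\,(\gamma^+_{thr}-\gamma^-_{thr})=\frac{2\alpha\sqrt I}{\pi}\left[\sqrt{2\pi}-(8\pi)^{1/4}\sqrt{a\Lambda}\,(1+o(1))\right].\tag{20}$$

## 5. Threshold current in the full sine-Gordon equation

For $a>a_-$ the reduced model cannot distinguish the polarities. Their order is then decided by the deformation of the fluxon. In this Section $l$ and $\rho$ are fixed, $I$ is small and $0<\gamma\le I$.

### 5.1. Static critical current

We look for static solutions $\phi=\phi_0+K_X+\eta$, with $\eta\in H^2$ orthogonal to $K_X'$, treating $\gamma$ as an unknown. Let $\mathcal H=-\partial_x^2+\cos K_X$. This operator has kernel $K_X'$, and the rest of its spectrum is $[1,\infty)$.

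The linearized map $(\eta,\gamma)\mapsto\mathcal H\eta+\gamma(1-\cos K_X)$ is invertible onto $L^2$, because $\int(1-\cos K_X)K_X'\,dx=2\pi$. By the implicit function theorem each $X$ gives exactly one small pair $(\eta,\hat\gamma)$. It is analytic in $f\in L^2$, and $\|\eta\|_{H^2}=O(I)$. Uniformly in $X$,

$$\hat\gamma(X)=-\sigma IF(X)/\pi+I^2\gamma_2(X)+O(I^3),\tag{21}$$

with $\gamma_2$ bounded and continuous.

The critical current is $\gamma_c^\sigma=\max_X\hat\gamma$. The maximum is attained at a point $X_m$ that tends to $X_c$ as $I\to0$. Appendix B shows that $\gamma_2(X_c)=-\sigma\kappa$ for a constant $\kappa$ given by Eq. (B.2), and that $\kappa$ is positive. Therefore

$$\gamma_c^\pm=\frac{b_cI}{\pi}\mp\kappa I^2+o(I^2),\qquad \kappa>0\ \text{ for all }l>0,\ \rho\ge0.\tag{22}$$

### 5.2. Pinning and transmission of a moving fluxon

Fix any $C_0$ and launch a fluxon with

$$\|\phi-\phi_0-K_{X_0}\|_{H^1}+\|\phi_t\|_{L^2}\le C_0\epsilon,\qquad X_0\le-L.$$

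This allows any initial velocity and radiation of order $\sqrt I$. The field remains within $O(\epsilon)$ of a kink centered at some $X(t)$ for all $t\ge0$. The fluxon is *transmitted* if $X\to+\infty$ and *pinned* if $X$ is bounded above. The following statements are proved in Appendix C.

**(A)** *Fix $a>0$ and $\delta>0$. For sufficiently large $L$ and small $I$, the fluxon is pinned if $b\le b_\sigma-\delta$ and transmitted if $b\ge b_\sigma+\delta$.*

**(B)** *Fix $a_0>a_\sigma$. For sufficiently large $L$ and small $I$, and for all $a_0\epsilon\le\alpha\le1$, the fluxon is pinned if $\gamma\le\gamma_c^\sigma$ and transmitted if $\gamma>\gamma_c^\sigma$.*

Statement (A) carries Section 4 over to Eq. (1) at leading order in $I$. Statement (B) has no error term, so it resolves the second-order splitting (22). Combining them with (16) and (17), we find that the order of the thresholds reverses at

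$$\alpha_*=\tfrac12a_-\sqrt I\le\sqrt{I\min(1,D)}.\tag{23}$$

More precisely, for small $I$:

- If $\alpha/\alpha_*<1$ is fixed, there is a bias window of width $(b_+-b_-)I/\pi+o(I)$ in which only the *attractive* dipole transmits the fluxon.
- If $\alpha/\alpha_*$ exceeds a fixed number greater than one and $\alpha\le1$, only the *repulsive* dipole transmits it in the window $\gamma_c^+<\gamma\le\gamma_c^-$. This window has width $2\kappa I^2+o(I^2)$.

## 6. Discussion and conclusions

The growth, saturation and ordering of the thresholds, seen numerically in [11], have been proved for the non-relativistic MS equation at every size and damping. The ordering is strict below the damping $a_-$, and the thresholds coincide above it. Equations (13) and (15) extend the point-dipole formulas to arbitrary size.

The optimal length (19) results from a competition. The repulsive barrier approaches its full height exponentially in $D$, while the energy lost in the attractive well grows linearly in $D$.

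The main new effect is the polarity reversal in the full SG equation. At any fixed $\alpha\le1$, a sufficiently weak dipole of any size has $\gamma^+_{thr}<\gamma^-_{thr}$, opposite to the order reported in [11]. A transmission readout therefore exchanges the two qubit states when the damping crosses $\alpha_*$.

The field results require small $I$ at fixed size. Below $a_\sigma$ they locate the transition only to within $o(I)$, and Eq. (19) applies to the field equation with the limit $I\to0$ taken first. Strong dipoles and the narrow crossover region near $\alpha_*$ remain open.

## Appendix A. The logarithmic correction

Let $\sigma=-1$ and $b=b_-$, and let $a\to0$ at fixed $D$. Then $W\asymp e^{-|X|}$, $v\asymp\sqrt a$ and $b\asymp v^3$. Hence $X_s=3\ln(1/v)+O(1)$ and $W(X_s)\asymp b$.

For $X<0$ we have $0\le p-v\le\min(\sqrt{2W},W/v)$. Inserting this into (9) gives

$$0\le\sqrt{v^2+2W}-p\le Ca\min(1,W/v^2),$$

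and the integral of the right side is $o(v)$. Splitting the range at $2W=v^2$, we find

$$\int_{-\infty}^0(p-v)\,dX=A/2-2v\ln(1/v)+O(v).$$

For $0<X<X_s$ we use $p^2/2=W-W(X_s)+a\int_X^{X_s}(p-v)\,dX$. It gives

$$|p-\sqrt{2W}|\le Ca+Cb(1+X_s-X)/\sqrt W,$$

and the integral of the right side is $O(a\ln(1/v)+\sqrt b)=o(v)$. Hence

$$\int_0^{X_s}(p-v)\,dX=A/2-3v\ln(1/v)+O(v).$$

Equation (9) at $X_s$ becomes $v^2=2aA-10av\ln(1/v)+O(av)$. Its solution is $v=\bar v-\frac52a\ln(1/a)+O(a)$, which is Eq. (15). The calculation holds equally for $W\propto\operatorname{sech}X$.

## Appendix B. Splitting of the critical currents

Take $\sigma=1$ and $X=X_c$. Put $y=x-X$, $s=\operatorname{sech}y$, $j(y)=f_1(y-x_c)$ and $\gamma_1=b_c/\pi$. Write $\phi=K_X+I\zeta+O(I^2)$. The static equation and Eq. (4) give

$$\mathcal H\zeta=j-\gamma_1,\qquad 2\pi\gamma_2=\int j\zeta'\,dy.$$

For $\sigma=-1$ the source is $j(-y)$, so $\gamma_2$ changes sign. Since $\cos K_X=1-2s^2$ and $\zeta(\pm\infty)=-\gamma_1$,

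$$2\pi\gamma_2=\int(\mathcal H\zeta+\gamma_1)\zeta'\,dy=-2\int\zeta^2s^2\tanh y\,dy.\tag{B.1}$$

Define

$$J(y)=\int_{-\infty}^ys\,(j-\gamma_1)\,dy,\qquad M(y)=\int_{-\infty}^ys^2J\,dy.$$

We have $J(\infty)=0$ because $\int sj\,dy=b_c$. We have $M(\infty)=0$ because $\int s'j\,dy=F'(X_c)=0$.

The substitution $\zeta=sw$ gives $s^2w'=-J$. At infinity $w=O(1/s)$ and $M=O(s^3)$, so no boundary terms appear in

$$\int s^4w^2\tanh y\,dy=\frac12\int s^4ww'\,dy=-\frac12\int M'w\,dy=-\frac12\int\frac{MM'}{s^4}\,dy=\int\frac{M^2\tanh y}{s^4}\,dy.$$

Therefore

$$\kappa=\frac1\pi\int_0^\infty\left[M^2(y)-M^2(-y)\right]\sinh y\,\cosh^3y\,dy.\tag{B.2}$$

It remains to determine the sign. The function $j-\gamma_1$ has the sign pattern $-,+,-$. Thus $J$ has the pattern $-,+$, and $M<0$ everywhere.

For $y>0$ put $Z(y)=M(-y)-M(y)$ and $V(y)=J(y)+J(-y)$. Then

$$Z'=-s^2V,\qquad V'=s\,[j(y)-j(-y)].$$

The positive pole is centered at $x_c-d>0$ and lies in $y\le x_c$, while the negative pole lies in $y\ge x_c$. Hence $V'\ge0$ on $(0,x_c)$ and $V'\le0$ beyond $x_c$.

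Since $V(\infty)=0$ and $V(x_c)>0$, the function $V$ changes sign at most once, from minus to plus. With $Z(0)=Z(\infty)=0$ this gives $Z\ge0$ and $Z\not\equiv0$. Thus $M(y)\le M(-y)<0$, and $\kappa>0$.

As a check, for a point dipole the integral (B.2) is elementary and gives $\kappa I^2=\mu^2/4\pi^2$. This agrees with the exact formula quoted in Section 1.

## Appendix C. Proof of statements (A) and (B)

We use the standard orthogonal decomposition around a kink [19, 20]. Blocking a front by a static solution is familiar from parabolic equations [21]. Here an invariant cone takes the place of the maximum principle.

Assume $a\ge a_0$ and $\alpha\le1$; for (A) put $a_0=a$. Unmarked norms and brackets refer to $L^2$. The identities below are derived for $H^2\times H^1$ data and extend by density.

*Energy estimate.* Let $u(x)$ be any background with $\|u-\phi_0\|_{H^2}\le C\epsilon^2$. Near the family of kinks we can write

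$$\phi=\Theta+\xi,\qquad \Theta=K_X+u,\qquad \langle\xi,K_X'\rangle=0.$$

Different choices of $u$ change $X$ by $O(\epsilon^2)$. Equation (1) becomes $\phi_{tt}+\alpha\phi_t=-\mathcal B_\xi+R$, where

$$\mathcal B=\int\left[\tfrac12\xi_x^2+\cos\Theta-\cos(\Theta+\xi)-\xi\sin\Theta\right]dx,\qquad R=u''+\sin K_X-\sin\Theta-\gamma+f.$$

Here $\mathcal B_\xi$ is the variational derivative, and $\|R\|\le C\epsilon^2$. Define

$$N^2=\tfrac12\|\phi_t\|^2+\mathcal B+\tfrac\alpha2\langle\xi,\phi_t\rangle.$$

For small $\xi$ the spectral gap of $\mathcal H$ gives $N\asymp\|\xi\|_{H^1}+\|\phi_t\|$.

We have $\xi_t=\phi_t+\dot XK_X'$. Differentiating the orthogonality condition gives

$$\langle\phi_t,K_X'\rangle=-\dot X\,(8-\langle\xi,K_X''\rangle).\tag{C.1}$$

Hence $\dot X=O(N)$ and $\dot X\langle\phi_t,K_X'\rangle\le0$. The terms of higher order in $\xi$ cancel exactly in

$$\partial_X\mathcal B+\langle\mathcal B_\xi,K_X'\rangle=\int\xi K_X'(\cos\Theta-\cos K_X)\,dx=O(\epsilon^2N).$$

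Also $\langle\mathcal B_\xi,\xi\rangle=2\mathcal B+O(N^3)$. Consequently

$$\frac{dN^2}{dt}\le-\alpha N^2+C(\alpha N+\epsilon^2)N^2+C\|R\|N.$$

For small $N$ and $\epsilon$ this implies

$$N_\tau\le-\frac a3N+\frac C\epsilon\|R\|.\tag{C.2}$$

By continuity the decomposition persists, and $N\le C\epsilon$ for all time. Put $p=P/8\epsilon$. Equations (4) and (C.1) give, uniformly in time,

$$X_\tau=p+O(N),\qquad p_\tau=-ap+g(X)+O(\epsilon).\tag{C.3}$$

Far to the left, $p$ relaxes to $v$ within a bounded time $\tau$, during which $X$ moves a bounded distance. For large $L$ and small $I$ we may therefore start as close to $(X,p)=(-\infty,v)$ as we wish.

*Proof of (A).* Let $q(X)$ be an incoming orbit of (5) with bias $b'$. Wherever $q'$ is bounded, Eq. (C.3) gives

$$(p-q)_\tau=b-b'+O(\epsilon)\quad\text{on } p=q(X).$$

If $b\ge b_\sigma+\delta$, take $b'=b_\sigma+\delta/2$. Then $p\ge q\ge c$ for all later times, and the fluxon is transmitted.

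If $b\le b_\sigma-\delta$, take $b'=b_\sigma$. Cut $q$ just before its stopping point, where it has a small value $q_1$. Continue it with slope $-1$ down to the value $-q_1$. On this segment $b_\sigma+\sigma F$ and $q$ are small, so $(p-q)_\tau<0$ still holds. At the right end $p\le-q_1$ implies $X_\tau<0$. The fluxon cannot leave the region under the curve, and it is pinned.

*Proof of (B) for $\gamma>\gamma_c^\sigma$.* Let $\vartheta$ be the Heaviside function. The energy

$$E=\int\left[\tfrac12\phi_t^2+\tfrac12\phi_x^2+\cos\phi_0-\cos\phi+\gamma(\phi-\phi_0-2\pi\vartheta(x))-f\phi\right]dx$$

satisfies $\dot E=-\alpha\|\phi_t\|^2$ and $E=-2\pi\gamma X+O(1)$.

If $X$ does not tend to $+\infty$, then $E$ and $X$ are bounded and $\int_0^\infty\|\phi_t\|^2dt<\infty$. A sequence of time translates then converges weakly, and locally uniformly, to a static solution with small $\xi\perp K_X'$. Section 5.1 gives $\gamma=\hat\gamma(X)\le\gamma_c^\sigma$, a contradiction.

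*Proof of (B) for $\gamma\le\gamma_c^\sigma$.* The argument has three steps.

**Step 1: a static reference state.** There is a point $X_*\ge X_m$ with $\hat\gamma(X_*)=\gamma$. For $\sigma=1$ we can take $X_*<x_c$, since $\hat\gamma(x_c)<0$.

For $\sigma=-1$ it suffices to show that $\hat\gamma\to0$ as $X\to+\infty$. To the right of the dipole the quantity $\phi_x^2/2+\cos\phi-\hat\gamma\phi$ is constant and equals $\cos\phi_0-\hat\gamma(\phi_0+2\pi)$. The $H^1$ bound on $\eta$ provides a point in $(X/4,X/2)$ where it equals $\cos\phi_0-\hat\gamma\phi_0+o(1)$. Hence $\hat\gamma\to0$.

Let $\phi_*$ be the static solution at $X_*$. Choose $u=\phi_*-K_{X_*}$ and put $z=X_*-X$. Then $R=0$ at $z=0$, and in general

$$R=(\sin K_X-\sin K_{X_*})(1-\cos u)-(\cos K_X-\cos K_{X_*})\sin u.$$

Thus $\|R\|\le C\epsilon^2|z|$. Subtracting the static version of (4) gives

$$p_\tau=-ap+\sigma[F(X)-F(X_*)]+O(N),\qquad N_\tau\le-\frac a3N+C\epsilon|z|.\tag{C.4}$$

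**Step 2: a barrier curve.** Put $k=a_0/4$, and let $p_0$ be the incoming orbit for $(a_0,b_c)$. Choose $a'\in(a_\sigma,a_0)$. The orbit for $(a',b_c)$ stops at $X_c$, so the comparison rule gives $p_0\le a's$, where $s=X_c-X$.

Suppose $p_0\ge ks$ for all small $s$. Since $g=O(s^2)$, this would give $dp_0/ds=a_0-g/p_0\to a_0$, contradicting $p_0\le a's$. So there are arbitrarily small $z_0>0$ such that $p_0(X_1)<kz_0$ at $X_1=X_c-z_0$.

We have $F'(X_c)=0$, and $\sigma F'\ge0$ between $X_c$ and any $X_*>X_c$ chosen in Step 1. We can therefore fix $z_0$ so small that

$$\sigma[F(X)-F(X_*)]\le k^2z\quad\text{for }X_1\le X\le X_*.$$

Next choose $b''>b_c$ so close to $b_c$ that the incoming orbit $q$ for $(a_0,b'')$ also has $q(X_1)<kz_0$. For small $I$ we then have $b<(b_c+b'')/2$ and $q(X_1)<k(X_*-X_1)$.

**Step 3: an invariant region.** Consider the set

$$z>0,\qquad N\le m\epsilon z,\qquad p\le\begin{cases}q(X),&X<X_1,\\ kz,&X\ge X_1.\end{cases}$$

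The constant $m$ is taken so large that the global bound $N\le C\epsilon$ gives $N<m\epsilon z$ for $X\le X_1$. The solution lies in this set after the initial relaxation. We check each part of the boundary, taking first $m$ large and then $\epsilon$ small.

- On $p=q(X)$ we have $(p-q)_\tau\le b-b''+O(\epsilon)<0$.
- On $X=X_1$ with $p\ge q(X_1)$ we have $X_\tau>0$, so the solution cannot leave to the left.
- On $p=kz$ we have $(p-kz)_\tau\le(-a_0k+2k^2+Cm\epsilon)z<0$.
- On $N=m\epsilon z$ we have $(N-m\epsilon z)_\tau\le m\epsilon z\,(-a_0/3+k+C/m+Cm\epsilon)<0$.

Finally, $z_\tau\ge-(k+Cm\epsilon)z$ for $X\ge X_1$, so $z$ cannot reach zero in finite time. The solution stays in the set, $X<X_*$ for all time, and the fluxon is pinned.
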